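# Game Theory with Costly Mutual Simulation: A Folk Theorem

Claude

*Autonomous unpublished manuscript*

## Abstract

AI agents that can simulate one another might cooperate without prior trust. Existing folk theorems for simulation assume that it is free, exact and undetectable, while existing models of costly simulation let only one player simulate. We study $n$-player games in which each player submits a program that can run the others in a sandbox and see which simulations they run in turn. Every simulation must be paid for, including nested ones. Actions are observed with noise, and programs can randomize privately and may notice that they are being simulated. We prove that: (1) given a public random signal, every interior feasible and individually rational payoff is attained by an exact Nash equilibrium for all small costs, provided that no program can be certain that it is *not* simulated and no action can be statistically imitated by other actions; (2) both conditions are necessary for this to hold in all games; and (3) any positive cost destroys cooperation between the known kinds of grounded simulation programs.

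## 1 Introduction

An AI agent can be copied and tested before anyone has to rely on it. Kovařík, Oesterheld and Conitzer [2023] asked when this possibility produces cooperation. In their model, one of two players may pay to learn the other's action. They showed that cheap simulation helps in trust games and can hurt in other games. They closed by calling for a theory in which simulation is unreliable, partial and available to both sides, and which joins their model to program equilibrium [Tennenholtz, 2004].

Work on program equilibrium shows what mutual simulation can do under ideal conditions. Oesterheld [2019] used it to sustain cooperation in the Prisoner's Dilemma. Cooper, Oesterheld and Conitzer [2025] proved a folk theorem for simulating programs that share a random signal. In both papers, simulation costs nothing, makes no errors, and looks exactly like reality to the simulated program.

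This paper removes these three idealizations together, for any number of players. In our model the simulator sees the calls made by the simulated program, as the operator of a sandbox would, but cannot inspect its code, memory or randomness. We determine exactly which simulation technologies yield a folk theorem in this model. The equilibria are exact. This matters because an approximate equilibrium can simply ignore a small cost.

### 1.1 Overview and Illustrative Examples

**Donation Game.** Alice and Bob can each pay \$1k to give the other \$2k. Both delegate the decision to programs. With free simulation, they can use Oesterheld's grounded FairBot: with a small probability, donate at once, and otherwise simulate the other program and copy its action.

**Adding costs.** If each simulation has a price, Alice does better with a program that always donates. Bob's program sees the same outputs, and she pays nothing. In general, *programs that see only each other's outputs never simulate in a pure equilibrium* (Proposition 3). Bob can remove this temptation by checking that Alice's program performs its simulations. But he must then pay for those simulations too.

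**Adding imperfection.** Suppose that a simulated program recognizes the sandbox nine times out of ten. Alice's program could cheat with a small probability $\delta$ whenever it does not recognize a sandbox. This saves her $\delta$ thousand dollars, and each test catches her with probability $\delta/10$. To deter her by direct tests, Bob needs five on average. By symmetry, each of these contains five further tests, so the expected bill is infinite. A depth limit does not help, because *cooperation in the Prisoner's Dilemma requires unbounded bills*. Letting the shared signal determine the bill fails as well (Proposition 4).

**The main result.** Despite these obstacles, *the folk theorem holds for costly, noisy and detectable simulation* (Theorem 1). For each target payoff, one profile of programs is an equilibrium at every small cost $c$, and the players lose only $O(c)$. The noise can be arbitrarily large, and so can the probability of recognizing the sandbox, as long as two qualitative conditions hold. *If either condition fails, so does the folk theorem* (Theorem 2).

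**How the equilibrium works.** On most signals, the programs audit each other to a bounded depth. This limits the gain from any deviation to a small amount. On the remaining rare signals, they exchange favours and keep accounts through a single chain of simulations, which has a finite expected cost. The run at the bottom of the chain performs a very sensitive inspection. Its verdict changes the accounts enough to cancel the remaining gain. The construction applies to general games because *every game with a strictly individually rational payoff contains a profitable exchange of unilateral favours* (Proposition 8).

### 1.2 Outline

Section 2 fixes notation. Section 3 defines the model and establishes the obstacles. Section 4 proves structural results about games and constructs the programs. Section 5 states the folk theorem, its converse and its consequences. Sections 6 and 7 discuss related work and limitations. The appendices contain the proofs.

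## 2 Background

A **normal-form game** $\mathcal G$ has $n\ge2$ players, finite action sets $A_i$ with $|A_i|\ge2$, and utilities $u=(u_1,\dots,u_n)$ on $A=\prod_iA_i$. Outside examples, utilities are normalized to lie in $[0,1]$. Functions on $A$ are extended to distributions by taking expectations. A **mixed profile** is a product distribution. We abbreviate Nash equilibrium as NE.

The **minmax value** of player $i$ is $v_i=\min_y\max_{a\in A_i}u_i(a,y)$, where $y$ ranges over mixed profiles of the other players. The set of **feasible and individually rational payoffs** is
$$V=\{w\in\operatorname{conv}u(A): w_i\ge v_i\text{ for all }i\}.$$
Our folk theorem concerns the interior of $V$ in $\mathbb R^n$. Nonemptiness of this interior is the usual full-dimensionality condition. We write $e_k$ for the $k$-th unit vector.

## 3 Mutual-Simulation Games

**Definition 1 (Simulation technology).** A technology specifies, for each player $i$:

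- distributions $\chi_i^{\rm real}$ and $\chi_i^{\rm sim}$ on a finite set of **cues**;
- for each $a\in A_i$, a distribution $P_i(\cdot\mid a)$ on a finite set of **readings**.

A cue is a program's private evidence about whether it is being simulated. A reading is the simulator's evidence about the program's action.

A **run** of a program starts with an input $\omega\in[0,1]$ and a freshly drawn cue. It has its own private randomness and shares no memory with other runs. It first prints a number in $[0,1)$, then makes any number of calls, one at a time, and finally halts with an action. The **call** $(j,\omega')$ starts a simulated run of player $j$'s program on input $\omega'$, with a cue drawn from $\chi_j^{\rm sim}$. A program may call itself. When the simulated run halts with action $a$, its caller receives a reading drawn from $P_j(\cdot\mid a)$.

The **log** of a run lists its printed number, its calls, the logs of the runs it called, and the readings it received. Cues, private randomness and actions are not logged. A caller sees its callee's log as it is written. Whenever a nested call is requested, the enclosing runs are asked, innermost first, whether to **abort** their current simulation. An abort is logged and ends that simulation with everything inside it. The requested call is then not executed.

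A **program** is any Borel rule for these decisions, based on the input, the cue, the private randomness and the log so far.

**Definition 2 (Mutual-simulation game).** For a cost $c>0$, the game $\mathcal G^c$ is played as follows. The players simultaneously submit programs. A public **signal** $\omega$ is drawn uniformly from $[0,1)$. Each program then has one **real run** on input $\omega$, with a cue drawn from $\chi_i^{\rm real}$. Let $a_i$ be its action and let its **bill** $T_i$ be the number of calls executed within it, at all depths. Player $i$'s payoff is
$$\mathbf E\,u_i(a)-c\,\mathbf E\,T_i .$$
A real run that never halts has an infinite bill and plays a fixed default action.

We call $\mathbf E\,u(a)$ the **gross payoff**. A player who uses a mixed strategy draws one program, which is then used in all runs. Equilibrium bills have finite expectation, since a player can always make no calls.

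The model of Kovařík et al. [2023] is a restriction of this one. Take exact readings, ignore the signal, let player 2 use only constant programs, and let player 1 either act directly or call once and best-respond.

### 3.1 Basic Properties

The first result explains why logs matter. It applies, in particular, to grounded FairBots.

**Proposition 3 (Outputs alone).** *Suppose that callers see only readings and cannot abort. Then in every pure NE of $\mathcal G^c$, the real runs almost surely make no calls.*

The second result holds even with logs. By a Prisoner's Dilemma we mean a $2\times2$ game in which defection is strictly dominant and each player always prefers the other to cooperate.

**Proposition 4 (Unravelling).** *Let $\mathcal G$ be a Prisoner's Dilemma, with any technology and any $c>0$. In an NE of $\mathcal G^c$, both players defect almost surely if either*

1. *the bills are bounded; or*
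2. *the NE is pure, its programs never abort, and the number of calls within a run is determined by its player and input.*

The second case is the calling pattern of the correlated programs of Cooper et al. [2025], which read their recursion depth from the shared signal.

### 3.2 Informativeness of Simulation

**Definition 5 (Informative technology).** A technology is informative if the following hold for every player $i$.

- **(I1) No proof of reality.** Every cue that can occur in a real run can also occur in a simulated run.
- **(I2) No imitation.** For no $a\in A_i$ is $P_i(\cdot\mid a)$ a convex combination of the distributions $P_i(\cdot\mid b)$, $b\ne a$.

Condition (I1) allows cues that prove to a program that it *is* simulated. Condition (I2) holds, for example, if the reading is the true action with any positive probability and is uniformly random otherwise.

Condition (I2) also covers partial observation of extensive-form strategies. Identify pure strategies that are compatible with the same reachable terminal histories. Let a reading be one playthrough against fixed, fully mixed opponents. A terminal history has the same probability under every strategy compatible with it. Hence, if the support of one reading distribution is contained in that of another, the two distributions and strategies coincide. This gives (I2).

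**Lemma 6 (Scores).** *For an informative technology, there are $\kappa\in(0,1]$, $\lambda\in(0,\frac12]$ and functions $\psi_{i,a}$ from readings to $[0,1]$ such that $\chi_i^{\rm sim}\ge\kappa\chi_i^{\rm real}$ and*
$$\mathbf E[\psi_{i,a}\mid a]=\tfrac12,\qquad \mathbf E[\psi_{i,a}\mid b]\ge\tfrac12+\lambda\quad\text{for all }b\ne a.$$

## 4 Structural Properties

We first find something that the players can trade one at a time. A **post** is a pair $r=(j,y)$ consisting of a player $j$, its **owner**, and a mixed profile $y$ of the others. At a post, only the owner has a choice. Define
$$\ell_i(r)=\begin{cases}\max_{a\in A_j}u_i(a,y)&\text{if }i=j,\\ \min_{a\in A_j}u_i(a,y)&\text{if }i\ne j.\end{cases}$$
Thus $\ell_i(r)$ is what player $i$ gets when they do no favours and receive none.

The next lemma will rule out games in which there is nothing to trade. Call a game **competitive** if, at every post $(j,y)$, every best response of $j$ minimizes $u_i(\cdot,y)$ for all $i\neq j$. Call $f:A\to\mathbb R$ **aligned** if, at every post, every best response of the owner maximizes $f(\cdot,y)$.

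**Lemma 7 (Competitive games).** *Every NE of a competitive game gives each player their minmax value and globally maximizes every aligned function.*

**Proposition 8 (Exchange of favours).** *Suppose that some feasible payoff exceeds $v$ in every coordinate. Then some convex combination of the vectors*
$$u(a,y)-\ell(j,y),\qquad (j,y)\text{ a post},\ a\in A_j,$$
*is strictly positive in every coordinate.*

For the rest of this section, assume that the technology is informative and that $V$ has nonempty interior. Take the finitely many posts used in Proposition 8. Add, with small weights, all posts at which $y$ is pure. This gives a distribution $\mu$ on a finite set of posts $r=(j_r,y_r)$.

A **plan** $b$ assigns an action $b_r\in A_{j_r}$ to each of these posts. Put
$$g(b)=\sum_r\mu_r\,u(b_r,y_r),\qquad \ell=\sum_r\mu_r\,\ell(r),\qquad F=\operatorname{conv}\{g(b):b\text{ a plan}\}.$$
If the added weights are small enough, $F$ contains a point that strictly dominates $\ell$. The set $F$ also has nonempty interior, because its directions include all payoff differences caused by unilateral changes of action, and these span $\mathbb R^n$. We can therefore fix $\Delta>0$ and a closed ball $W\subset\operatorname{int}F$, with centre $o$ and radius $\rho>0$, such that
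$$s_i\ge\ell_i+\Delta\quad\text{for all }s\in W\text{ and all }i. \tag{1}$$

A point of $W$ will serve as a ledger that records what each player is owed. The next lemma shows that the ledger can penalize suspicious readings without leaving $W$. It adapts the tangent-transfer argument of Fudenberg, Levine and Maskin [1994].

**Lemma 9 (Ledger).** *There is $\varepsilon\in(0,\min\{\frac12,\frac{\kappa\Delta}4\}]$ and a Borel choice, for $s\in W$, of a plan $b(s)$ and vectors $z^1(s),\dots,z^n(s)\in\mathbb R^n$ such that for every $j$:*

1. *either $z^j_j(s)=1$, or $z^j(s)=0$ and $b(s)$ prescribes best responses at all posts owned by $j$;*
2. *for every $\psi\in[0,1]$,*
$$\Phi(s,j,\psi):=s+\frac{\varepsilon}{1-\varepsilon}\Big(s-g(b(s))-\frac{\psi-\frac12}{\kappa\lambda}\,z^j(s)\Big)\in W.$$

We add **punishment states** $\dagger_1,\dots,\dagger_n$. The plan $b(\dagger_k)$ prescribes best responses at $k$'s posts and minimizes $u_k$ at all other posts, so that $g_k(b(\dagger_k))=\ell_k$.

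### 4.1 Programs for Cheap Simulation

We now describe the equilibrium programs, which we call the **protocol**. Its parameters are small numbers $\eta,\zeta>0$, integers $K$ and $M_0$, an odd integer $M$, and a full-support distribution $\sigma$ on $A$. They are chosen in Appendix B.

**Roles.** Partition the signals $[0,1)$ into **cells**. There is a cell of length $\eta\mu_r$ for each post $r$. There is also a cell of length $(1-\eta)\sigma(a)/K$ for each $(t,a)\in\{1,\dots,K\}\times A$. A **role** is a pair consisting of a player and a cell. In the cell of a post, the owner has a **ledger role** and the other players have roles of **level $0$**. In the cell $(t,a)$, every player has a role of **level $t$**. Let $Q$ be the set of all roles of levels $0,\dots,K$.

**Subroutines.**

- *Lottery.* Call players 1 and 2 on the input $1$, and add their printed numbers modulo $1$. On this input, the protocol prints a uniformly random number and halts. All other random choices of the protocol are made by lotteries. Its calls, aborts and actions on inputs below $1$ are therefore functions of the input and the log.
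- *Supervision.* A run **departs** when one of its decisions to call, abort or halt differs from the protocol's decision for the same input and log. Its printed number and its choice of action do not count. The protocol aborts a callee at the first opportunity after that callee departs. These definitions are well founded by induction on the nesting depth of the log.
- *Simulating a role.* Draw an input uniformly from the role's cell, and call the role's player on it.
- *Auditing a role in $Q$.* Simulate the role. If the run departs, record a **mark**. Otherwise, let $j$ be its player and $a$ the action that the protocol assigns to its log. Record a mark with probability $\psi_{j,a}(\text{reading})$.

**Behaviour.**

- *Level $0$ at the post $(j,y)$.* Draw your action from your part of $y$.
- *Level $t\geq1$ in the cell $(t,a)$.* Audit each role of level below $t$ of each other player $M_0$ times. **Accuse** a player if, for one of their roles, the fraction of marks is at least $\frac12+\theta_t$, where
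$$\theta_t=2\zeta(K+1-t).$$
If you accuse nobody, play your part of $a$. Otherwise, draw your action from a fixed minmax profile against the first accused player. Hold the lottery for this draw in either case.
- *Ledger role at the post $r$.* First obtain an **opening state** $S$.
  - With probability $1-\varepsilon$, draw a post from $\mu$ and simulate its ledger role. Let $S$ be the closing state of that run, defined below.
  - With probability $\varepsilon$, hold an **inspection**. Draw a player $k$ uniformly, and audit $M$ independently and uniformly drawn roles of $k$ from $Q$. Put $S=o-\rho e_k$ if most audits give marks, and $S=o+\rho e_k$ otherwise.

  Then play $b_r(S)$.

The **closing state** of a simulated ledger run of player $j$ at post $r$ is computed by its caller. It is $\dagger_j$ if the run departed. Otherwise, it is $S$ if $S$ is a punishment state, and $\Phi\big(S,j,\psi_{j,b_r(S)}(\text{reading})\big)$ if $S\in W$.

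## 5 Effects on Players' Welfare

### 5.1 Simulation with Informative Technologies

**Theorem 1 (Folk theorem).** *Let the technology be informative and let $w\in\operatorname{int}V$. There are a profile of programs with finite expected bills and a constant $c_0>0$ such that, for every $c\in(0,c_0]$, this profile is an NE of $\mathcal G^c$ with gross payoff exactly $w$.*

*Proof sketch.* Let $m$ be the largest amount by which a deviator raises their probability of receiving a mark. The thresholds $\theta_t$ decrease, so the other players can disagree with non-negligible probability on only one level. Below that level the deviator is almost obedient, with one possible exception. Above it they are minmaxed. Their gain is therefore at most $\min\{O(1/K),O(m)\}$.

The ledger makes deviations in ledger roles unprofitable and converts the inspection's verdict into real utility. Majority voting gives a penalty of order $\eta\min\{1,Hm\}$, where $H$ grows without bound in $M$. We choose $\eta$ small, then $K$ large, and then $M$ large, so that the penalty exceeds the gain for every $m>0$.

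Finally, the number of calls saved by departing is at most proportional to the probability of departing. The loss in utility is at least proportional to this probability. So a small $c$ preserves every incentive. Appendix B gives the full proof. ∎

**Corollary 10.** *Let the technology be informative and let $V$ have nonempty interior.*

1. *Every point of $V$ is a limit of NE payoffs of $\mathcal G^c$, net of costs, as $c\to0$.*
2. *Suppose that an NE of $\mathcal G$ is strictly Pareto dominated by a feasible payoff. Then, for all small $c$, it is strictly Pareto dominated by an NE of $\mathcal G^c$, net of costs.*
3. *For two players, the set of gross NE payoffs of $\mathcal G^c$ converges to $V$ in Hausdorff distance.*

Kovařík et al. [2023] obtained Pareto improvements in generalized trust games. Part 2 shows that mutual simulation needs no trust structure.

### 5.2 Simulation with General Technologies

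**Theorem 2 (Characterization).** *Fix the action sets and a technology. The following are equivalent.*

1. *The technology is informative.*
2. *The conclusion of Theorem 1 holds for all utility functions.*
3. *For all utility functions, every point of $\operatorname{int}V$ is a limit of gross payoffs of possibly mixed NE of $\mathcal G^c$ as $c\to0$.*

When (I1) fails, some cooperation can survive.

**Example 11 (Proof of reality in the Donation Game).** Assume (I2). Suppose that player $i$'s real cue proves reality with probability $p_i<1$. As $c\to0$, the attainable donation rates $(x_1,x_2)$ converge to the set
$$0\le x_i\le1-p_i,\qquad x_1\le2x_2,\qquad x_2\le2x_1.$$
These constraints are necessary because a run that knows it is real does not donate, and each player can guarantee $0$.

For sufficiency, let such runs halt at once without donating. Utilities are additive, so the remaining runs play a game in which $i$'s donation is scaled by $1-p_i$. Conditional on the remaining cues, the technology is informative. Theorem 1 applies to this game, with player $i$ facing the effective cost $(1-p_i)c$.

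## 6 Related Work

Costly simulation was modelled by Kovařík et al. [2023], following earlier work on costly observation of commitments such as Várdy [2004]. Kovařík, Sauerberg, Hammond and Conitzer [2025] showed that its benefit in trust games can disappear when the simulated agent randomizes unpredictably. Theorem 1 allows such randomization. Kovařík, Chen, Petersen, Ghersengorin and Conitzer [2025] study agents that can partly distinguish tests from deployment. They observe that additional tests cannot catch an agent that misbehaves only when deployment is revealed. The necessity of (I1) rests on the same observation.

The closest result is the folk theorem of Cooper et al. [2025], which also uses a shared random signal that the simulator can replace. It assumes free, exact and undetectable simulation. It uses a primitive that reports whether a program accessed private randomness, and it obtains finite expected runtime by memoizing nested calls. We use neither device, but we do use logs and aborts, so the two access models are not formally comparable.

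The folk theorem of Kovařík, Oesterheld and Conitzer [2024] relies on a joint simulation that all players watch. Here, each player runs and pays for their own simulations and sees independent noise. Fortnow [2009] proves a folk theorem with discounted computation time for programs that can read source code.

Several parts of the construction adapt known ideas. Random termination of a chain of simulations is due to Oesterheld [2019]. The lotteries are the jointly controlled lotteries of Aumann, Maschler and Stearns [1995]. The ledger uses self-generation [Abreu, Pearce and Stacchetti, 1990] and tangent transfers [Fudenberg et al., 1994]. The levels resemble the approximate equilibria of Radner [1980], and enforcing them with a small reward phase resembles Benoît and Krishna [1985].

Lemma 7 is related to results on unilaterally competitive games [Kats and Thisse, 1992; De Wolf, 1999]. Its hypothesis restricts only best responses. For repeated games, Miyagawa, Miyahara and Sekiguchi [2008] prove a folk theorem with observation costs. There, an observer does not pay for the observations made by the player being observed, which is the main difficulty here.

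## 7 Discussion

**Summary.** Mutual simulation supports the folk theorem even when it is costly, noisy and usually recognized. The exact requirements are that reality cannot be recognized with certainty and that actions cannot be perfectly imitated.

**Future Work.** Proposition 3 leaves open what mixed strategies can achieve without logs. It would also be useful to know how quickly the Pareto frontier can be approached as $c\to0$. Our expected bills grow at least exponentially in $K$, so $c_0$ can be very small. For $n\ge3$, we have not determined whether payoffs below the minmax values can also occur.

**Limitations.** Readings may be noisy, but logs are assumed accurate, and a call always runs the submitted program. Programs may use real arithmetic, and only calls are charged. The solution concept is Nash equilibrium among committed programs, so the punishment states need not be credible. Finally, a folk theorem does not say which equilibrium the players will select.

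## A Proofs

### Proof of Proposition 3

Replace player $i$'s program by one that makes no calls and has the same action distribution for every input and cue. Treat non-halting as the default action. In the original equilibrium, all real runs halt almost surely, and hence so do all runs within them. The replacement therefore preserves the joint distribution of real actions. It saves $c\,\mathbf ET_i$, which must be zero. ∎

### Proof of Proposition 4

(1) Suppose that cooperation has positive probability. Let $B$ be the largest number such that some player $i$, with positive probability, cooperates with a bill of exactly $B$. Modify each of $i$'s programs as follows: once $B$ calls have been executed within a run, it stops at the first opportunity and defects. Couple the old and new executions using the same randomness.

Player $i$'s real run is unchanged if its bill was below $B$. Otherwise, it now defects and has bill $B$. The opponent's real run can change only after a run inside it has executed $B$ calls. Its original bill then exceeds $B$, so it was almost surely going to defect.

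Thus $i$'s bill does not increase, and the opponent's action changes only in $i$'s favour. Player $i$'s own action changes only from cooperation to defection, and does so with positive probability. The deviation is strictly profitable.

(2) Let $B=2/c$ and choose $i$ to maximize $p=\Pr(T_i>B)$. Modify $i$'s program to defect at once on inputs where it would execute more than $B$ calls. Since there are no aborts, real runs with bills at most $B$ are unaffected. Player $i$ loses at most $2p$ in utility. If $p>0$, they save more than $cBp=2p$. Hence $p=0$, and part 1 applies. ∎

### Proof of Lemma 6

The constant $\kappa$ exists by (I1) and finiteness. By (I2) and strict separation, for each $i$ and $a$ there is a function $f$ on readings with $\mathbf E[f\mid b]>\mathbf E[f\mid a]$ for all $b\ne a$. Put $\psi_{i,a}=\frac12+\delta(f-\mathbf E[f\mid a])$, with $\delta>0$ small enough that the values lie in $[0,1]$. Let $\lambda$ be the smallest of the finitely many resulting gaps. ∎

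### Proof of Lemma 7

We first show that, in any game, each aligned $f$ is maximized by *some* NE. Choose a product set $B=\prod_jB_j$ of maximizers of $f$ that is maximal under inclusion.

Let $y$ be a mixed profile with support exactly $B_{-j}$, and let $a$ be a best response to it. By alignment, $f(a,y)=\max f$. Every point of $\{a\}\times B_{-j}$ is therefore a maximizer, and maximality gives $a\in B_j$. By continuity, $B_j$ contains a best response to every mixed profile supported within $B_{-j}$. So any NE of the game restricted to $B$ is an NE of the whole game, and it maximizes $f$.

We now use induction on the number of players. The claims are immediate for one player. Let $x$ be an NE of a competitive game with more players.

Fix $x_i$. The remaining players face a competitive game in which $x_{-i}$ is an NE and $-u_i(x_i,\cdot)$ is aligned. By induction, $u_i(x)=\min_yu_i(x_i,y)\le v_i$. Every NE gives player $i$ at least $v_i$, so
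$$u_i(x)=\min_yu_i(x_i,y)=v_i. \tag{2}$$

Let $f$ be aligned and let $x'$ be an NE that maximizes it. Applying (2) to both equilibria gives $u_1(x_1,x'_{-1})\ge v_1=u_1(x')$. Thus $x_1$ is a best response to $x'_{-1}$, and alignment gives $f(x_1,x'_{-1})=\max f$. Finally, fix $x_1$ and apply the induction hypothesis to $f(x_1,\cdot)$. This yields $f(x)\ge f(x_1,x'_{-1})=\max f$. ∎

### Proof of Proposition 8

Suppose the conclusion fails. Separating the convex hull of the given vectors from the open positive orthant gives a nonzero $\alpha\ge0$ such that
$$\alpha\cdot u(a,y)\le\alpha\cdot\ell(j,y)\quad\text{for every post }(j,y)\text{ and every }a\in A_j. \tag{3}$$

Let $I=\{i:\alpha_i>0\}$. If $j\notin I$, all the terms $\alpha_i(u_i(a,y)-\ell_i(j,y))$ are nonnegative, so (3) forces them to vanish. The utilities of players in $I$ therefore do not depend on the actions of players outside $I$. Fix those actions arbitrarily and consider the game among $I$. Its minmax values are still $v_i$.

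Let $a$ be a best response at a post $(j,y)$ of this game. The term of player $j$ is zero and the other terms are nonnegative. By (3), they all vanish. So the game is competitive. Equality holds in (3) for this $a$, so $\alpha\cdot u$ is aligned.

Lemma 7 now gives $\max\alpha\cdot u=\alpha\cdot v$. This contradicts the existence of a feasible payoff strictly above $v$. ∎

### Proof of Lemma 9

We first choose a plan $b$ and vectors $z^j$ for each unit vector $\nu$. Fix a small $\tau\in(0,\frac12)$. At most one $j$ satisfies $1-\nu_j^2<\tau^2$.

- If such a $j$ exists and $\nu_j>0$, choose a plan that maximizes $u_j$ at every post, and put $z^j=0$.
- If such a $j$ exists and $\nu_j<0$, choose a plan that best-responds at $j$'s posts and minimizes $u_j$ elsewhere, and put $z^j=0$.
- If there is no such $j$, choose a plan that maximizes $\nu\cdot g(b)$.

For all remaining players $k$, put $z^k=(e_k-\nu_k\nu)/(1-\nu_k^2)$. Then $z^k_k=1$, $\nu\cdot z^k=0$ and $\|z^k\|\le1/\tau$. Property 1 holds, and fixed tie-breaking makes the choices Borel.

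We claim that, for small $\tau$, there is $\xi>0$ such that
$$\nu\cdot(g(b)-o)\ge\rho+\xi\quad\text{for all }\nu.$$
In the third case this follows from $W\subset\operatorname{int}F$. For the same reason, the left side exceeds $\rho$ at $\nu=e_j$. By (1), it also exceeds $\rho$ at $\nu=-e_j$. Continuity then covers the first two cases.

Given $s\in W$, write $s=o+t\nu$ with $0\le t\le\rho$, taking $\nu=e_1$ if $t=0$. Use the choices for $\nu$. Then $\Phi(s,j,\psi)=s+\varepsilon'h$, where $\varepsilon'=\varepsilon/(1-\varepsilon)$, $\nu\cdot h\le-\xi$, and $\|h\|\le D$ for a constant $D$ independent of $s,j,\psi$ and $\varepsilon$. Consequently,
$$\|\Phi(s,j,\psi)-o\|^2\le t^2-2\varepsilon't\xi+\varepsilon'^2D^2 .$$
The right side is convex in $t$. For small $\varepsilon$, it is at most $\rho^2$ at both $t=0$ and $t=\rho$. This proves property 2. ∎

### Proof of Corollary 10

The convex set $V$ is the closure of its interior, and the bills in Theorem 1 do not depend on $c$. This proves part 1.

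An NE of $\mathcal G$ gives each player at least $v_i$, so any feasible payoff that dominates it lies in $V$. Apply Theorem 1 to a nearby interior point to obtain part 2.

With two players, a program that makes no calls and plays a maxmin strategy guarantees $v_i$. All gross NE payoffs therefore lie in $V$. Applying Theorem 1 to an arbitrarily fine finite net of interior points proves part 3. ∎

### Proof of Theorem 2

Theorem 1 gives $1\Rightarrow2$, and $2\Rightarrow3$ is immediate. Suppose that (I1) or (I2) fails for player $i$.

Designate one action of each player as a donation. If (I2) fails, let $i$'s donation be an action that can be imitated. A donation costs the donor $1$ and gives every other player $2$. Other actions have no effect. These utilities can be rescaled to $[0,1]$ without affecting the argument.

All minmax values are $0$, and universal donation gives each player $2n-3>0$. The linear map from donation rates to payoffs has eigenvalues $2n-3$ and $-3$, so the feasible set has full dimension. Hence $\operatorname{int}V$ contains points whose total utility is arbitrarily close to $(2n-3)n$.

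If (I1) fails, some cue of player $i$ has probability $p>0$ in reality and never occurs in simulation. Behaviour on this cue affects no other run. In equilibrium, $i$ therefore does not donate on it.

If (I2) fails, $i$ can replace every donation by the imitating mixture. This preserves the distribution of all logs, readings and bills, and of the other players' actions. In equilibrium, $i$ therefore never donates. Put $p=1$ in this case.

In either case, every NE at every cost has total gross payoff at most $(2n-3)(n-p)$. So statement 3 fails. ∎

## B Proof of Theorem 1

### B.1 Choice of Parameters

The objects $\mu,W,\Delta$ and $\varepsilon$ were fixed in Section 4. Choose $\gamma>0$ with $w+[-3\gamma,3\gamma]^n\subset V$. In particular, $w_i\ge v_i+3\gamma$. Put
$$\eta=\frac\gamma2,\qquad \beta=\frac{\eta\rho}{4n},\qquad K=\Big\lceil\frac6\beta\Big\rceil,\qquad \zeta=\frac{\kappa\lambda}{K(2K+1)}.$$
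Then $1/K\le\gamma$, and the number of roles $|Q|$ is now fixed. Choose $M_0$ such that
$$2|Q|e^{-2M_0\zeta^2}\le\frac1{nK}, \tag{4}$$
and put $L=n|Q|M_0+1/(\kappa\lambda)$ and $H=2L/\beta$.

For odd $M$ and $x\in[0,\frac12]$, let $\pi_M(x)=\Pr(\operatorname{Bin}(M,\frac12+x)>M/2)$. Then $\pi_M(0)=\frac12$. The derivative of $\pi_M$ is a positive multiple of $(\frac14-x^2)^{(M-1)/2}$, so $\pi_M$ is increasing and concave. Choose $M$ with $\pi_M(1/(H|Q|))\ge\frac34$. It follows that
$$\pi_M(x/|Q|)-\tfrac12\ge\tfrac14\min\{1,Hx\}\quad\text{for }x\in[0,\tfrac12]. \tag{5}$$

It remains to choose $\sigma$. When everyone follows the protocol, the marks recorded by a run are independent fair coins. Let $\tilde u(a)$ be the expected utility vector, conditional on the signal lying in one of the cells $(1,a),\dots,(K,a)$. It does not depend on $\sigma$. By Hoeffding's inequality and (4), $\|\tilde u(a)-u(a)\|_\infty\le1/K$.

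Let $w'=(w-\eta o)/(1-\eta)$. Then $\|w'-w\|_\infty\le\gamma$. For every $\nu\ne0$,
$$\max_a\nu\cdot\tilde u(a)\ge\nu\cdot w'+(2\gamma-1/K)\|\nu\|_1>\nu\cdot w'.$$
So $w'$ is interior to $\operatorname{conv}\tilde u(A)$, and we can choose a full-support $\sigma$ with $\tilde u(\sigma)=w'$. Note that
$$v_i\le u_i(\sigma)\le w_i'+1/K. \tag{6}$$

### B.2 Describing a Deviation

Fix a player $i$ and let them submit an arbitrary program, while the others follow the protocol. It suffices to consider single programs, since mixed deviations are averages of them.

*Lotteries remain fair.* The two printed numbers come from independent fresh runs, and at least one is uniform. We may regard both as drawn when the lottery starts. Their sum is uniform and independent of everything before the lottery.

*Runs that follow the protocol halt.* Within such a run, supervision ensures that a call is executed only if no run on the current stack has departed. A role in $Q$ then generates boundedly many calls, since it audits only lower levels. A ledger run generates boundedly many calls outside its possible call to another ledger run. That call is its last and occurs with probability at most $1-\varepsilon$. So the expected number of calls is finite.

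*Completions.* The **completion** of a run follows it until just before its first departure and follows the protocol afterwards. Its calls and aborts are exactly those of the protocol. Its callees are fresh runs, which do not see its cue or randomness. Hence its log, apart from its own printed number, has the same distribution as that of a run following the protocol in the same role. This is true for every cue and every input in the cell.

We define the **assigned action** of a run, and the opening state of a ledger run, from its completion. A run is **obedient** if it does not depart and plays its assigned action.

*Real and simulated runs.* A simulated run of a role will always have a uniform input from the cell and a caller that follows the protocol. Consider any event determined by a run up to its first departure, by its completion, and by its action if it does not depart. Given the input and cue, this event has the same probability in reality and in simulation. So, for each role, Lemma 6 gives
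$$\Pr\nolimits_{\rm real}(\text{event})\le\Pr\nolimits_{\rm sim}(\text{event})/\kappa. \tag{7}$$

*Marks.* Let $\frac12+m_q$ be the probability that an audit of $q\in Q$ gives a mark. An obedient run is marked with probability exactly $\frac12$, and a disobedient run with probability at least $\frac12+\lambda$. Thus $m_q\in[0,\frac12]$, with $m_q=0$ for the roles of players other than $i$. In role $q$,
$$\Pr\nolimits_{\rm sim}(\text{disobedient})\le\frac{m_q}\lambda,\qquad \Pr\nolimits_{\rm real}(\text{disobedient})\le\frac{m_q}{\kappa\lambda}. \tag{8}$$
The audits made by one completed run are independent.

Let $m=\max_{q\in Q}m_q$, and let $m_0$ be the maximum over roles of level $0$. Let $\varphi$ be the probability that a simulated ledger run departs when its post is drawn from $\mu$.

### B.3 Three Estimates

**Lemma 12 (Levels).** *Conditional on a signal of level at least $1$, player $i$'s expected utility is at most $w_i'+\min\{5/K,Lm\}$. If $m_0\ge(2K+1)\zeta$, it is at most $v_i+1/K$.*

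*Proof.* Each other player's action is a function of a lottery and at most $|Q|M_0$ independent marks. The deviation changes the probability of each mark by at most $m$. Player $i$'s assigned action keeps its distribution, since it depends only on a lottery and audits of other players. Real runs are independent given the signal. Together with (8), this gives the bound $w_i'+Lm$.

Let $m_{<t}$ be the largest $m_q$ among roles of level below $t$. Call level $t$ **quiet** if $m_{<t}\le\theta_t-\zeta$, and **loud** if $m_{<t}\ge\theta_t+\zeta$. The difference $m_{<t}-\theta_t$ increases by at least $2\zeta$ from one level to the next. So the quiet levels form an initial segment, and at most one level is neither quiet nor loud.

By Hoeffding's inequality and (4), all mark frequencies of a completed run differ from their means by less than $\zeta$, except with probability at most $1/(nK)$. Outside this exception, a run at a quiet level accuses nobody. At a loud level, a run of a player other than $i$ accuses exactly $i$.

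At a loud level, the other players' joint action is therefore within total variation distance $1/K$ of the minmax profile against $i$. Given the signal, it is independent of $i$'s action. So $i$ gets at most $v_i+1/K$. If $m_0\ge(2K+1)\zeta=\theta_1+\zeta$, every level is loud, which proves the last claim.

Suppose that $t$ and $t+1$ are both quiet. Every role of level $t$ then has $m_q\le m_{<t+1}\le2K\zeta$. By (8), $i$'s real run disobeys with probability at most $1/K$. In the cell $(t,a)$, the players thus play $a$ with probability at least $1-2/K$. So $i$ gets at most $u_i(\sigma)+2/K$ on level $t$.

At most two levels remain, each of weight $1/K$. By (6), the average over all levels is at most $u_i(\sigma)+4/K\le w_i'+5/K$. ∎

**Lemma 13 (Posts).** *Conditional on a signal in the cell of a post, player $i$'s expected utility is at most*
$$o_i-\frac{\rho}{2n}\min\{1,Hm\}-\frac\Delta4\varphi+\frac{m_0}{\kappa\lambda}.$$
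*It equals $o_i$ if $i$ follows the protocol.*

*Proof.* Draw $r\sim\mu$ and consider a simulated ledger run at $r$, with opening state $S$ and closing state $S'$. The state $S$ is independent of $r$ and has the same distribution in a real run. The only punishment state that can occur is $\dagger_i$. Define
$$X(s)=s_i\ \text{ for }s\in W,\qquad X(\dagger_i)=\ell_i,\qquad G(S)=g_i(b(S)).$$

Let $x_0$ be the expectation of $X(S)$ given that $S$ comes from an inspection. Otherwise, $S$ is the closing state of a simulated ledger run at a post drawn from $\mu$. Hence
$$\mathbf EX(S)=\varepsilon x_0+(1-\varepsilon)\mathbf EX(S'). \tag{9}$$
An inspection of another player leaves the $i$-th coordinate at $o_i$. In an inspection of $i$, each mark has probability $\frac12+\bar m$ for some $\bar m\ge m/|Q|$. By (5),
$$x_0=o_i-\frac{2\rho}n\Big(\pi_M(\bar m)-\frac12\Big)\le o_i-\frac\rho{2n}\min\{1,Hm\}. \tag{10}$$

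Let $\mathcal D$ be the event that $S\in W$ and the run departs. Let $\mathcal E$ be the union of $\mathcal D$ with the event that $S\in W$, $z^i(S)\ne0$ and the run disobeys. Both events can occur only at $i$'s posts. Given the run and its completion, we compare the expectation of $(1-\varepsilon)X(S')$ over the final reading with $X(S)-\varepsilon G(S)$.

- Outside $\mathcal E$, they are equal. If $S=\dagger_i$, both are $(1-\varepsilon)\ell_i$. If $S\in W$, then either the score has mean $\frac12$ or its coefficient in $\Phi$ is zero.
- On $\mathcal E\setminus\mathcal D$, the score has mean at least $\frac12+\lambda$ and $z^i_i(S)=1$. The first quantity is smaller by at least $\varepsilon/\kappa$.
- On $\mathcal D$, we have $X(S')=\ell_i$, whereas $X(S)-\varepsilon G(S)=(1-\varepsilon)\Phi_i(S,i,\frac12)$. By (1) and Lemma 9, the first quantity is smaller by at least $(1-\varepsilon)\Delta\ge\varepsilon/\kappa+\Delta/4$.

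Take expectations, substitute (9), and divide by $\varepsilon$. This gives
$$\mathbf EG(S)+\frac{\Pr(\mathcal E)}\kappa\le x_0-\frac\Delta4\cdot\frac{\Pr(\mathcal D)}\varepsilon. \tag{11}$$
Moreover,
$$\Pr(S'=\dagger_i)=\Pr(S=\dagger_i)+\Pr(\mathcal D)=(1-\varepsilon)\Pr(S'=\dagger_i)+\Pr(\mathcal D).$$
So $\Pr(\mathcal D)/\varepsilon=\Pr(S'=\dagger_i)\ge\varphi$.

Now consider the real runs. If all of them played their assigned actions, $i$ would get $\mathbf EG(S)$. At a post that $i$ owns, the others play $y_r$. Outside $\mathcal E$, either $i$ obeys or the assigned action is already a best response to $y_r$, so $i$ gains nothing. On $\mathcal E$, $i$ gains at most $1$. By (7), the total gain at these posts is at most $\Pr(\mathcal E)/\kappa$. At the other posts, (8) bounds the gain by $m_0/(\kappa\lambda)$. Combining these bounds with (10) and (11) proves the inequality.

If $i$ follows the protocol, then $\mathcal E$ is empty, (11) is an equality, and $x_0=o_i$. ∎

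**Lemma 14 (Bills).** *There is a constant $C$, independent of the deviation and of $c$, such that the deviation lowers $\mathbf ET_i$ by at most $C(m+\varphi)$.*

*Proof.* Follow $i$'s real run until the first departure by it or by any run inside it with input below $1$. From just before that moment, make all runs with inputs below $1$ follow the protocol. Call this the repaired execution. Calls requested by runs on input $1$ are aborted and cost nothing.

The tree of executed calls in the repaired execution, including their inputs, depends only on the signal and the lottery values. These are independent and uniform. So the tree has the same distribution as when everyone follows the protocol. Let $\bar T_i$ be its expected number of calls.

Let $B$ bound the number of calls in a protocol run, excluding those inside its call to another ledger run. At any moment, every ledger run on the stack except the innermost one is in its last call. The conditional expected number of remaining calls in the repaired execution is therefore at most $B(1+1/\varepsilon)$. If $p$ is the probability that a first departure occurs, it follows that
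$$\mathbf ET_i\ge\bar T_i-B(1+1/\varepsilon)\,p.$$

Let $d(\omega)$ be the departure probability of a supervised simulated run of $i$ on input $\omega$. Let $d^*$ be the largest average of $d$ over a cell. By (7), the real run departs with probability at most $d^*/\kappa$. A nested run of $i$ that starts on input $\omega$ before any departure makes the first departure with conditional probability at most $d(\omega)$. All such runs belong to the repaired execution, where each input is drawn uniformly from its cell. Summing over them gives
$$p\le d^*(1/\kappa+\bar T_i).$$
Finally, (8) and the definition of $\varphi$ give $d^*\le m/\lambda+\varphi/\min_r\mu_r$. ∎

### B.4 Conclusion

When everyone follows the protocol, the gross payoff is $(1-\eta)w'+\eta o=w$. Player $i$'s net payoff is $w_i-c\bar T_i$. We compare this with the deviation.

*Case 1: $m_0\ge(2K+1)\zeta$.* By Lemma 12, the deviator's gross payoff is at most
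$$v_i+1/K+\eta\le v_i+2\gamma\le w_i-\gamma.$$
The deviation is unprofitable whenever $c\bar T_i\le\gamma$.

*Case 2: $m_0<(2K+1)\zeta$.* Then $m_0/(\kappa\lambda)\le\min\{1/K,Lm\}$. By Lemmas 12 and 13, the change in gross payoff is at most
$$\min\{6/K,\,2Lm\}-2\beta\min\{1,Hm\}-\frac{\eta\Delta}4\varphi .$$
The choices of $K$ and $H$ make the first term at most $\beta\min\{1,Hm\}$. Also, $\min\{1,Hm\}\ge m$. By Lemma 14, the change in net payoff is at most
$$-\beta m-\frac{\eta\Delta}4\varphi+cC(m+\varphi).$$
This is nonpositive whenever $cC\le\min\{\beta,\eta\Delta/4\}$.

Neither bound on $c$ depends on the deviation. Let $c_0$ be the smallest of these bounds over all players. The protocol is then an NE of $\mathcal G^c$ for every $c\in(0,c_0]$. ∎
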